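\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\SOFl}{\operatorname{SOFl}}
\newcommand{\imp}{\texorpdfstring{$\implies$}{=>}}

\title[Two notions of total positivity in arbitrary Lie type]{On two notions of total positivity for partial flag varieties of arbitrary Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

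\begin{document}

\begin{abstract}
Lusztig's totally positive part of a partial flag variety $G/P$ only sometimes equals the locus where natural coordinates are positive. Bloch and Karp (type A) and Barkley, Boretsky, Eur, and Gao (types B and C) decided when this happens for Pl\"ucker coordinates. We decide it in every Lie type, for the canonical basis coordinates of any finite family of irreducible representations, and we show that no other coordinates on the same representations do better. In particular, we find the minimal highest weight for which the two notions agree, which solves a problem of Lusztig. We also complete the classification for ordinary Pl\"ucker coordinates by settling type D.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected, almost simple, $\RR$-split algebraic group with a fixed pinning, and $I$ is the set of nodes of its Dynkin diagram. A nonempty subset $K\subseteq I$, with complement $J$, determines a partial flag variety $X_K=G/P_J$. Its \emph{Lusztig positive part} $X_K^{>0}$ is the image of the totally positive semigroup $G^{>0}$, and its \emph{Lusztig nonnegative part} $X_K^{\geq0}$ is the closure of that image \cite{Lus94,Lus98}.

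\medskip
This definition says how to produce positive points, but not how to recognize them. For that one wants inequalities. In types A, B, and C, a point of $X_K$ is a flag of subspaces, isotropic in the last two cases, and one can ask that each subspace have positive (resp.\ nonnegative) Pl\"ucker coordinates. With the conventions of \cite{BBEG}, call the resulting set $X_K^{\Delta>0}$ (resp.\ $X_K^{\Delta\geq0}$). The following is due to Bloch and Karp in type A, and to Barkley, Boretsky, Eur, and Gao in types B and C.

\begin{thm}[{\cite[Theorem 1.1]{BK}, \cite[main theorem]{BBEG}}]\label{thm:old}
Let $G$ have type $A_n$, $B_n$ ($n\geq3$), or $C_n$ ($n\geq 2$). Each of the equalities $X_K^{>0}=X_K^{\Delta>0}$ and $X_K^{\geq0}=X_K^{\Delta\geq0}$ holds exactly when $K$ is an interval which, in types B and C, contains $n$.
\end{thm}

Pl\"ucker coordinates come from particular representations of particular groups. We treat all groups and all representations at once. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation with highest weight vector $v_\lambda$. A \emph{form of degree $\lambda$} is a function $g\mapsto\xi(gv_\lambda)$ with $\xi\in V_\lambda^*$. In simply-laced types, the \emph{canonical coordinates} of degree $\lambda$ are the coordinates of $gv_\lambda$ in Lusztig's canonical basis. In the other types we obtain them by restriction from a simply-laced group (Section~\ref{sect:canonical}). For fundamental weights in types A and C they are the Pl\"ucker coordinates.

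Let $\Lambda$ be a finite set of nonzero dominant weights whose supports have union $K$. Define
\[
X_K^{\Lambda>0}\ \ (\text{resp.\ }X_K^{\Lambda\geq0}):=\left\{gP_J\ \middle|\ \begin{matrix}\text{for each $\lambda\in\Lambda$, the canonical coordinates of degree $\lambda$ are}\\ \text{positive (resp.\ nonnegative) at $g$, up to a common sign}\end{matrix}\right\}.
\]
Let $w_J$ be the longest element of the Weyl group of $J$. For $j\in J$ and $k\in K$, let $m_{jk}$ be the coefficient of $\alpha_j^\vee$ in the positive coroot $w_J\alpha_k^\vee$, and set
\[
\delta_j:=\sum_{k\in K}m_{jk}\,\omega_k .
\]
These weights control the whole question.

\begin{maintheorem}\label{thm:A}
For every $G$, $K$, and $\Lambda$ as above, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $X_K^{>0}=X_K^{\Lambda>0}$,
\item $X_K^{\geq0}=X_K^{\Lambda\geq0}$, and
\item for each $j\in J$ there is $\lambda\in\Lambda$ such that $\lambda-\delta_j$ is dominant.
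\end{enumerate}
If (3) fails, then neither $X_K^{>0}$ nor $X_K^{\geq0}$ can be described by conditions on the signs of finitely many forms with degrees in $\Lambda$, however these forms are chosen.
\end{maintheorem}

Lusztig proved (1) and (2) for a single sufficiently large weight in simply-laced types \cite[3.4]{Lus98}, and asked how small the weight can be; see \cite[0.1]{Lus19} and \cite[\S1.5]{BK}. Theorem~\ref{thm:A} gives the exact answer.

\begin{cor}\label{cor:single}
Let $\lambda$ have support $K$. Then (1) and (2) hold for $\Lambda=\{\lambda\}$ if and only if, for every $k\in K$, the integer $\langle\lambda,\alpha_k^\vee\rangle$ is at least the largest coefficient of $w_J\alpha_k^\vee$ in the simple coroots. The least $c$ such that $\lambda=c\sum_{k\in K}\omega_k$ works for all $K$ is
\[
\begin{array}{c|ccccccc}
\text{type}&A&B,C,D&E_6&E_7&E_8&F_4&G_2\\\hline
c&1&2&3&4&6&4&3
\end{array}
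\]
\end{cor}

Fundamental weights give a version of Theorem~\ref{thm:old} for all types. Outside type A, let $i_0$ be the branch node of the Dynkin diagram, or the long root on its multiple bond.

\begin{cor}\label{cor:fund}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Statements (1) and (2) hold for $\Lambda=\{\omega_k:k\in K\}$ if and only if $K$ is connected and, outside type A, contains $i_0$.
\item The set $X_K^{\geq0}$ is the intersection of the preimages of the sets $X_{\{k\}}^{\geq0}$, $k\in K$, if and only if $K$ is connected.
\end{enumerate}
\end{cor}

Ordinary Pl\"ucker coordinates in type D need separate treatment, because some of them change sign on the Lusztig positive part. Write $[n]=\{1,\dots,n\}$, and for $i\in[2n]$ put $\bar i=2n+1-i$ and $|i|=\min(i,\bar i)$. As in \cite[\S6.2]{BBEG}, give $\RR^{2n}$ the symmetric form whose nonzero values on basis vectors are $Q(\be_i,\be_{\bar i})=(-1)^{|i|}$. For nonempty $D\subseteq[n]$, let $\SOFl_{D;2n}$ be the variety of isotropic flags $(L_k)_{k\in D}$ with $\dim L_k=k$, where $L_n$, if present, lies in the same family as $\operatorname{span}(\be_1,\dots,\be_n)$. Up to the diagram automorphism, these are all the partial flag varieties of type $D_n$. Call $S\subseteq[2n]$, and the Pl\"ucker coordinate $\Delta_S$, \emph{balanced} if
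\[
\#\big(S\cap[a,\bar a]\big)\leq n-a+1\qquad\text{for all }a\in[n].
\]
Let $\SOFl_{D;2n}^{\Delta\geq0}$ consist of the flags in which every $L_k$ has nonnegative balanced Pl\"ucker coordinates, up to a common sign. Let $\SOFl_{D;2n}^{\Delta>0}$ be the subset where these coordinates are also nonzero, apart from those that vanish on the whole variety.

\begin{maintheorem}\label{thm:B}
In type D, for $n\geq4$ and nonempty $D\subseteq[n]$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\SOFl_{D;2n}^{>0}=\SOFl_{D;2n}^{\Delta>0}$,
\item $\SOFl_{D;2n}^{\geq0}=\SOFl_{D;2n}^{\Delta\geq0}$, and
\item $D$ is an interval whose largest element is $n-1$ or $n$.
\end{enumerate}
If (3) fails, then no conditions on the signs of the Pl\"ucker coordinates, balanced or not, describe $\SOFl_{D;2n}^{>0}$ or $\SOFl_{D;2n}^{\geq0}$.
\end{maintheorem}

The idea behind Theorem~\ref{thm:A} is that each $j\in J$ contributes a facet of $X_K^{\geq0}$ whose equation $\phi_j$ is irreducible of degree $\delta_j$. Any description by inequalities must involve a multiple of $\phi_j$. Conversely, positivity of the canonical basis makes $\phi_j$ visible as soon as the degree allows it. Theorem~\ref{thm:B} needs one more tool, which detects nonnegativity in $G/B_+$ on torus-invariant curves (Proposition~\ref{prop:curves}).

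\subsection*{Previous works}
Theorem~\ref{thm:old} is the closest earlier result. It was preceded by the case of Grassmannians, due to Rietsch, Talaska--Williams, and Lam (see \cite[\S1.4]{BK}), and that of Lagrangian Grassmannians, due to Karpman \cite{Kar}. Chevalier \cite{Che} gave counterexamples in types $A_3$ and $D_4$. In type D, Boretsky, Calvo Cortes, and El Maazouz \cite{BCE} described $\SOFl_{\{n\};2n}^{>0}$ by the signs of $\binom n2$ Pl\"ucker coordinates.

Our proof of sufficiency follows a strategy of Lusztig \cite{Lus98,Lus19}: realize $X_K^{>0}$ as a connected component of a Zariski open set, and move points within that set. He carried it out for Grassmannians in \cite{Lus19} and suggested that it might apply more widely. The passage from positive to nonnegative points is also that of \cite{Lus19,BK,BBEG}. The functions $\phi_i$ are the frozen variables of Geiss, Leclerc, and Schr\"oer \cite{GLS}, who also use the notion of degree in Section~\ref{sect:forms}. Their zero sets are components of the anticanonical divisor of \cite{KLS}. The arc diagrams of Section~\ref{sect:balanced} are a variant of the decorated cup diagrams of type D, as in \cite{LS}. The strata in Proposition~\ref{prop:curves} are modeled on those of Deodhar \cite{Deo}.

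\subsection*{Organization}
Section~\ref{sect:prelim} fixes notation and states the results we quote. Section~\ref{sect:minors} studies the functions $\phi_j$. Sections~\ref{sect:suff} and~\ref{sect:nec} prove Theorem~\ref{thm:A} and its corollaries. Section~\ref{sect:D} proves Theorem~\ref{thm:B}, and ends by confirming a conjecture of \cite{BBEG} on type D pinnings.

\section{Pinnings and coordinates}\label{sect:prelim}

\subsection{Generalities and notations}
Let $(T,B_+,B_-,\{x_i\},\{y_i\})$ be the pinning, with $x_i(t)=\exp(tE_i)$ and $y_i(t)=\exp(tF_i)$, and let $U_\pm$ be the unipotent radical of $B_\pm$. Let $W$ be the Weyl group, $w_0$ its longest element, and $\dot w\in G$ a representative of $w\in W$. Topological statements concern real points. Irreducibility and dimension refer to complex varieties. When $K$ is fixed, we write $X=X_K$ and $P=P_J$.

For a word $\mathbf i=(i_1,\dots,i_r)$, put $\mathbf y_{\mathbf i}(\mathbf a)=y_{i_1}(a_1)\cdots y_{i_r}(a_r)$, and define $\mathbf x_{\mathbf i}$ likewise. From now on $\mathbf i=(i_1,\dots,i_N)$ is a reduced word for $w_0$. The sets $U_-^{>0}=\mathbf y_{\mathbf i}(\RR_{>0}^N)$ and $U_+^{>0}=\mathbf x_{\mathbf i}(\RR_{>0}^N)$ do not depend on $\mathbf i$ and are Zariski dense in $U_-$ and $U_+$ \cite{Lus94}. They are normalized by the identity component $T^{>0}$ of $T$. We have $G^{>0}=T^{>0}U_-^{>0}U_+^{>0}$ and $X^{>0}=U_-^{>0}P/P$. By compactness, $X^{\geq0}$ is the image of $(G/B_+)^{\geq0}$.

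The cells $B_-\dot vB_+/B_+$ and $B_+\dot wB_+/B_+$ meet if and only if $v\leq w$. They then meet transversally, in a smooth irreducible variety $\cR_{v,w}$ of dimension $\ell(w)-\ell(v)$ \cite{Ric}. Put $\cR_{v,w}^{>0}=\cR_{v,w}\cap(G/B_+)^{\geq0}$.

\begin{prop}[{\cite{Rie}, \cite[Theorem 11.3]{MR}}]\label{prop:cells}
For $v\leq w$, the set $\cR_{v,w}^{>0}$ is a nonempty connected component of $\cR_{v,w}(\RR)$, and so is Zariski dense in $\cR_{v,w}$. If $w=w'v$ with $\ell(w)=\ell(w')+\ell(v)$, and $\mathbf j$ is a reduced word for $w'$, then $\cR_{v,w}^{>0}=\mathbf y_{\mathbf j}(\RR_{>0}^{\ell(w')})\,\dot vB_+/B_+$.
\end{prop}

\subsection{Forms and degrees}\label{sect:forms}
Let $R_\lambda\cong V_\lambda^*$ be the space of forms of degree $\lambda$. Let $p_\lambda(g)$ and $q_\lambda(g)$ be the coefficients of $v_\lambda$ and of $\dot w_0v_\lambda$ in the weight decomposition of $gv_\lambda$. Then $p_{\lambda+\mu}=p_\lambda p_\mu$ and $q_{\lambda+\mu}=q_\lambda q_\mu$. The big cell $X^\circ=U_-P/P$ is an affine space, and it is the locus where $p_{\omega_k}\neq0$ for all $k\in K$. On $G/B_+$, the form $q_{\omega_i}$ vanishes exactly on the Schubert divisor $\overline{B_+\dot w_0\dot s_iB_+}/B_+$, and it does so to order one.

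For a nonzero polynomial $f\in\RR[U_-]$, let $d_i$ be the degree in $t$ of $f(uy_i(t))\in\RR[U_-][t]$, and put $\deg f=\sum_id_i\omega_i$. Clearly
\begin{equation}\label{eq:add}
\deg(ff')=\deg f+\deg f'.
\end{equation}
Only constants have degree $0$. If $\deg f$ is supported in $K$, then $f$ is right invariant under $U_-\cap P$, and we regard it as a polynomial on $X^\circ$.

Write $\mu\preceq\lambda$ if $\lambda-\mu$ is dominant. The ring $\RR[U_-]$ is the graded dual of the enveloping algebra $\mathcal U$ of $\operatorname{Lie}U_-$, and $V_\lambda=\mathcal U/\sum_i\mathcal UF_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$. Hence restriction to $U_-$ gives an identification
\begin{equation}\label{eq:forms}
R_\lambda=\{f\in\RR[U_-]: f=0\text{ or }\deg f\preceq\lambda\}.
\end{equation}

\subsection{Canonical coordinates}\label{sect:canonical}
Suppose first that $G$ is simply-laced. We use three properties of the canonical basis $\mathbf B$ of $\mathcal U$ \cite[Theorems 14.4.11, 14.4.13, 22.1.7]{LusBook}.
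\begin{enumerate}[label=(L\arabic*)]
\item The vectors $bv_\lambda$, for those $b\in\mathbf B$ with $bv_\lambda\neq0$, form a weight basis of $V_\lambda$ containing $v_\lambda$.
\item The structure constants of $\mathcal U$ in the basis $\mathbf B$ are nonnegative.
\item Each $E_i$ and $F_i$ has a nonnegative matrix in the basis (L1).
\end{enumerate}
The set $\cC_\lambda\subset R_\lambda$ of canonical coordinates is the basis dual to (L1). Under \eqref{eq:forms} it becomes $\{b^*:bv_\lambda\neq0\}$, where $\{b^*\}$ is the basis of $\RR[U_-]$ dual to $\mathbf B$.

If $G$ has type $B_n$, $C_n$, $F_4$, or $G_2$, it is the fixed group of a diagram automorphism of a simply connected pinned group $\widetilde G$ of type $D_{n+1}$, $A_{2n-1}$, $E_6$, or $D_4$, respectively \cite[\S1]{Lus94}. Each $i\in I$ is an orbit of nodes of $\widetilde G$, and $E_i$, $F_i$, $\alpha_i^\vee$ are the sums of their counterparts over this orbit. So $\widetilde\omega_a|_T=\omega_i$ for $a\in i$. If $\widetilde J$ is the union of the orbits in $J$, then $w_J=w_{\widetilde J}$, and the two groups have the same $w_0$. We define $\cC_\lambda$ as the set of nonzero restrictions to $G$ of elements of $\cC_{\widetilde\lambda}$, where $\widetilde\lambda$ runs over the finitely many dominant weights with $\widetilde\lambda|_T=\lambda$. These restrictions are forms of degree $\lambda$, because $v_{\widetilde\lambda}$ is a highest weight vector for $G$.

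For example, in type $C_n$ the set $\cC_{\omega_k}$ consists of the Pl\"ucker coordinates of an isotropic $k$-plane and those of its orthogonal complement. The two collections agree \cite[Lemma 3.3]{BBEG}.

\section{Equations of the boundary}\label{sect:minors}

We begin by locating the support of $\delta_j$. Since the Dynkin diagram is a tree, a node of $K$ has at most one neighbor in any connected component of $J$.

\begin{lem}\label{lem:support}
Let $C$ be a connected component of $J$, and let $k\in K$. If $k$ is not adjacent to $C$, then $m_{jk}=0$ for all $j\in C$. If $k$ is adjacent to $c\in C$, then $m_{jk}>0$ for all $j\in C$, and
\[
\sum_{j\in C}m_{jk}\alpha_j^\vee=d\,(\eta-w_C\eta).
\]
Here $d=-\langle\alpha_c,\alpha_k^\vee\rangle$, and $\eta$ is the fundamental coweight at $c$ of the root system of $C$.
\end{lem}

\begin{proof}
The orthogonal projection of $\alpha_k^\vee$ to the span of the coroots of $C$ is $0$ in the first case and $-d\eta$ in the second, and $w_J$ acts on this span as $w_C$. This gives the formulas. Both $\eta$ and $-w_C\eta$ are fundamental coweights of an irreducible root system, so their coefficients in the simple coroots are positive.
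\end{proof}

For $i\in I$, define $\phi_i\in\RR[U_-]$ by
\[
\phi_i(u):=q_{\omega_i}(u\dot w_J).
\]
For $k\in K$ this is a nonzero multiple of $q_{\omega_k}$, because $w_J$ fixes $\omega_k$.

\begin{prop}\label{prop:phi}
The $\phi_i$ are functions on $X^\circ$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $j\in J$, we have $\deg\phi_j=\delta_j$.
\item The set $X^{>0}$ is a connected component of $\Omega:=\{x\in X^\circ:\phi_i(x)\neq0\text{ for all }i\in I\}$.
\item For $j\in J$, the polynomial $\phi_j$ is irreducible. Its zero set has a Zariski dense subset $\Pi_j\subseteq X^{\geq0}$ on which $d\phi_j$ is nowhere zero.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The vector $v'=\dot w_Jv_{\omega_j}$ is extremal, so $F_i^rv'\neq0$ exactly when $r\leq\max(0,\langle w_J\omega_j,\alpha_i^\vee\rangle)$. For every nonzero $v''\in V_{\omega_j}$, the space $\mathcal Uv''$ contains the lowest weight vector, so the lowest coefficient of $uv''$ is a nonzero function of $u\in U_-$. Therefore $\phi_j(uy_i(t))$ has degree $\max(0,\langle\omega_j,w_J\alpha_i^\vee\rangle)$ in $t$. This is $0$ for $i\in J$, where $w_J\alpha_i^\vee$ is negative, and it is $m_{ji}$ for $i\in K$. In particular, $\phi_j$ is a function on $X^\circ$.

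(b) The stabilizer of $\dot w_JB_+$ in $U_-$ is $U_-\cap P$. Hence
\[
\kappa:X^\circ\to B_-\dot w_JB_+/B_+,\qquad uP\mapsto u\dot w_JB_+,
\]
is an isomorphism, and its inverse is the projection. The function $\phi_i$ is the pullback of the equation of the $i$-th Schubert divisor, so $\Omega=\kappa^{-1}(\cR_{w_J,w_0})$. Let $\mathbf j$ be a reduced word for $w_0w_J$. By Proposition~\ref{prop:cells}, the points $\mathbf y_{\mathbf j}(\mathbf a)P$ with $\mathbf a$ positive form a connected component of $\Omega$. This set is $X^{>0}$, since $\mathbf j$ extends to a reduced word for $w_0$ by appending letters from $J$.

(c) By (a) and Lemma~\ref{lem:support}, $\phi_j$ is not constant. So its complex zero set is nonempty and of pure codimension one. Under $\kappa$, this set is the union of the $\cR_{w_J,w}$ with $w\leq w_0s_j$. All of these have codimension at least two, except for $\cR_{w_J,w_0s_j}$. So $\cR_{w_J,w_0s_j}$ is nonempty and dense in the zero set, which is therefore irreducible. The two cells defining $\cR_{w_J,w_0s_j}$ meet transversally, and $q_{\omega_j}$ vanishes to order one along the second. Hence $d\phi_j\neq0$ along $\cR_{w_J,w_0s_j}$, and $\phi_j$ is irreducible. Now take $\Pi_j=\kappa^{-1}(\cR^{>0}_{w_J,w_0s_j})$ and apply Proposition~\ref{prop:cells}.
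\end{proof}

\begin{lem}\label{lem:expand}
Let $j\in J$ and $\delta_j\preceq\lambda$. Then a nonzero scalar multiple of $\phi_j$ is a nonnegative linear combination of the elements of $\cC_\lambda$, as functions on $U_-$.
\end{lem}

\begin{proof}
Suppose first that $G$ is simply-laced. Let $b'v_{\omega_j}$ be the canonical basis vector of weight $w_J\omega_j$, and let $\xi\in V_{\omega_j}^*$ be the coordinate of the lowest canonical basis vector. Up to a scalar,
\[
\phi_j=\sum_{b\in\mathbf B}\xi(bb'v_{\omega_j})\,b^*,
\]
and the coefficients are nonnegative by (L1) and (L2). By \eqref{eq:forms} and Proposition~\ref{prop:phi}(a), we have $\phi_j\in R_\lambda$. As $R_\lambda$ is spanned by the subset $\cC_\lambda$ of the basis $\{b^*\}$, only elements of $\cC_\lambda$ occur in the sum.

In the other types, choose a node $a$ in the orbit $j$. Form $\widetilde\phi_a$ and $\widetilde\delta_a$ for $\widetilde G$ and $\widetilde J$. The $G$-submodule generated by $v_{\widetilde\omega_a}$ is $V_{\omega_j}$, and it contains the lowest weight vector $\dot w_0v_{\widetilde\omega_a}$. So $\widetilde\phi_a$ restricts to a nonzero multiple of $\phi_j$. For $k\in K$ we have
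\[
\langle\widetilde\delta_a,\alpha_k^\vee\rangle=\sum_{c\in k}\langle\widetilde\omega_a,w_J\widetilde\alpha_c^\vee\rangle=\langle\omega_j,w_J\alpha_k^\vee\rangle=m_{jk},
\]
so $\widetilde\delta_a|_T=\delta_j$. Lift $\lambda-\delta_j$ to a dominant weight $\widetilde\mu$. Apply the simply-laced case to $\widetilde\lambda=\widetilde\delta_a+\widetilde\mu$, and restrict to $U_-$.
\end{proof}

\section{Positive systems and the proof of (3)\imp(1)\imp(2)}\label{sect:suff}

The argument uses only a few features of the canonical coordinates, which we now isolate.

\begin{defn}
A nonempty finite set $\cF\subset R_\lambda\setminus\{0\}$ is a \emph{positive system} if every $f\in\cF$ satisfies the following.
\begin{enumerate}[label=(P\arabic*)]
\item It is an eigenvector for left translation by $T$, and $f(1)\geq0$.
\item For all $i\in I$, the derivatives at $t=0$ of $g\mapsto f(x_i(t)g)$ and of $g\mapsto f(y_i(t)g)$ are nonnegative linear combinations of elements of $\cF$.
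\end{enumerate}
\end{defn}

By (L1) and (L3), each $\cC_\lambda$ is a positive system, in every type. A positive system spans $R_\lambda$, because $R_\lambda$ is irreducible. Since it consists of weight vectors, it contains scalar multiples of $p_\lambda$ and $q_\lambda$.

\begin{prop}\label{prop:positive}
For each $\lambda\in\Lambda$, let $\cF_\lambda\subset R_\lambda$ be a positive system. Define $Y^{>0}$ and $Y^{\geq0}$ like $X^{\Lambda>0}$ and $X^{\Lambda\geq0}$, with $\cF_\lambda$ in place of $\cC_\lambda$.
\begin{enumerate}[label=(\alph*)]
\item We have $G^{>0}\cdot Y^{\geq0}\subseteq Y^{>0}$. Consequently, $X^{>0}\subseteq Y^{>0}$, and $Y^{\geq0}$ is the closure of $Y^{>0}$.
\item The set $Y^{>0}$ is connected and lies in $X^\circ$.
\item Suppose that for each $j\in J$, some nonzero scalar multiple of $\phi_j$ is a nonnegative combination of the elements of one $\cF_\lambda$. Then $X^{>0}=Y^{>0}$ and $X^{\geq0}=Y^{\geq0}$.
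\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $gP\in Y^{\geq0}$ and $\lambda\in\Lambda$. Choose a sign $\epsilon$ with $\epsilon f(g)\geq0$ for all $f\in\cF_\lambda$. By (P2), for each such $f$ the expression
\begin{equation}\label{eq:poly}
\epsilon f\big(\mathbf y_{\mathbf i}(\mathbf a)\,\mathbf x_{\mathbf i}(\mathbf b)\,g\big)
\end{equation}
is a polynomial in $\mathbf a$ and $\mathbf b$ with nonnegative coefficients. It is not the zero polynomial, since $f$ is a nonzero $T$-eigenvector and $TU_-U_+g$ is Zariski dense in $G$. So it is positive for positive $\mathbf a$ and $\mathbf b$. As $T^{>0}$ rescales $f$ by positive numbers, the first claim follows.

The base point $P$ lies in $Y^{\geq0}$ by (P1), so $X^{>0}\subseteq Y^{>0}$. Put $h(s)=\mathbf y_{\mathbf i}(s,\dots,s)\,\mathbf x_{\mathbf i}(s,\dots,s)$. The set $Y^{\geq0}$ is closed, and each of its points $x$ is the limit of $h(s)x\in Y^{>0}$ as $s\to0^+$.

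(b) Let $x\in Y^{>0}$. No $p_\lambda$ with $\lambda\in\Lambda$ vanishes at $x$, and the supports of these weights cover $K$. So $x=uP$ with $u\in U_-$. The path $h(s)x$, for $0\leq s\leq1$, joins $x$ to $h(1)x$ inside $Y^{>0}$. Let $\nu$ be a cocharacter that is positive on all negative roots, so that $\nu(s)u\nu(s)^{-1}\to1$ as $s\to0$. The path $h(1)\nu(s)x$, for $0<s\leq1$, lies in $Y^{>0}$ and tends to $h(1)P\in Y^{>0}$. Thus every point of $Y^{>0}$ is joined to $h(1)P$.

(c) On $Y^{>0}$ the forms $q_\lambda$ with $\lambda\in\Lambda$ do not vanish, so neither do the $\phi_k$ with $k\in K$. By hypothesis, the $\phi_j$ with $j\in J$ do not vanish there either. So $Y^{>0}$ is a connected subset of $\Omega$ containing $X^{>0}$. Proposition~\ref{prop:phi}(b) gives $Y^{>0}=X^{>0}$. Taking closures gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (3)$\implies$(1)$\implies$(2)]
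Take $\cF_\lambda=\cC_\lambda$. Lemma~\ref{lem:expand} and Proposition~\ref{prop:positive}(c) show that (3) implies (1). Proposition~\ref{prop:positive}(a) shows that (1) implies (2).
\end{proof}

\section{Obstructions, examples, and the proof of (2)\imp(3)}\label{sect:nec}

\subsection{Proof of (2)\imp(3)}
The obstruction makes no use of positivity properties of the coordinates.

\begin{prop}\label{prop:obstruction}
Let $j\in J$, and let $f_1,\dots,f_r$ be real polynomials on $X^\circ$, none divisible by $\phi_j$. Then there are points $x\in X^{>0}$ and $x'\in X^\circ\setminus X^{\geq0}$ with $f_s(x)f_s(x')>0$ for all $s$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:phi}(c), the product $f_1\cdots f_r$ is nonzero at some $z\in\Pi_j$. Choose a ball in $X^\circ$ around $z$ on which no $f_s$ vanishes. It contains a point $x\in X^{>0}$, because $z\in X^{\geq0}$. Since $\phi_j(z)=0$ and $d\phi_j(z)\neq0$, the function $\phi_j$ takes both signs on the ball. But it has a constant sign on $X^{>0}$ by Proposition~\ref{prop:phi}(b). Any point $x'$ of the ball where it has the opposite sign lies outside $X^{\geq0}$.
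\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Suppose that (3) fails for $j\in J$. By \eqref{eq:add} and \eqref{eq:forms}, no nonzero form with degree in $\Lambda$ is divisible by $\phi_j$. By Proposition~\ref{prop:obstruction}, finitely many such forms have the same signs at some point of $X^{>0}$ and at some point outside $X^{\geq0}$. This is the last assertion of the theorem. For the canonical coordinates it gives a point of $X^{\Lambda>0}\setminus X^{\geq0}$, so (2) fails.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
We have $w_J\alpha_k^\vee=\alpha_k^\vee+\sum_{j\in J}m_{jk}\alpha_j^\vee$, so the first claim restates (3). The table lists the largest coefficient of the highest coroot $\vartheta$, which is an upper bound for $c$. The bound is attained by $K=\{n\}$ in type $B_n$, and by $K=\{1\}$ in types $C_n$ and $D_n$, since there $w_J\alpha_k^\vee=\vartheta$. In the exceptional types, take $K=\{k\}$, where $\alpha_k$ is the simple root not orthogonal to $\vartheta$. Then $w_J\alpha_k^\vee=\vartheta-\alpha_k^\vee$, which has the same largest coefficient as $\vartheta$.
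\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fund}]
By Lemma~\ref{lem:support}, each $\delta_j$ is supported on a single node if and only if each component of $J$ has a single neighbor in $K$. In a tree, this says that $K$ is connected. Now take $\Lambda=\{6\omega_k:k\in K\}$. By Corollary~\ref{cor:single}, $X^{\Lambda\geq0}$ is the intersection in (b). Since $m_{jk}\leq6$, Theorem~\ref{thm:A} proves (b).

For (a), we need in addition that all nonzero $m_{jk}$ equal $1$. In the notation of Lemma~\ref{lem:support}, this says that for each component $C$ we have $d=1$ and
\[
\eta-w_C\eta=\sum_{j\in C}\alpha_j^\vee .
\]
The left side is a sum of two fundamental coweights, so it pairs with $\sum_{j\in C}\alpha_j$ to give $2$. The right side gives $2$ only if $C$ has no multiple bond, and it is dominant only if $C$ has no branch node. When $C$ has type A, the equation holds exactly when $c$ is an end of $C$. So the requirement is that each $C$ be a path of type A, attached to $K$ at an end $c$, with $\alpha_c$ no longer than $\alpha_k$. This holds for every component that avoids $i_0$, and it fails for a component containing $i_0$.
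\end{proof}

In types A and C, Corollary~\ref{cor:fund}(a) is Theorem~\ref{thm:old}. For type B, see Remark~\ref{rem:B}.

\subsection{Examples}

\begin{eg}
Let $G=SL_4$ and $K=\{1,3\}$. Then $\delta_2=\omega_1+\omega_3$, so Pl\"ucker coordinates do not suffice, but the adjoint representation $V_{\omega_1+\omega_3}$ does. Its canonical coordinates of weight zero are
\[
\Delta_1\Delta_{234},\qquad \Delta_2\Delta_{134}-\Delta_1\Delta_{234}=\pm\phi_2,\qquad \Delta_4\Delta_{123}.
\]
A side remark in \cite[\S1.5]{BK} infers from Theorem~\ref{thm:old} that in type A the weight $\sum_{k\in K}\omega_k$ works only for intervals $K$. That inference would need the canonical coordinates to be positive wherever the Pl\"ucker coordinates are, which fails for the middle one above. By Corollary~\ref{cor:single}, this weight works for every $K$.
\end{eg}

\begin{eg}
In type $D_4$ with $K=\{4\}$, we have $w_J\alpha_4^\vee=\alpha_1^\vee+2\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee$, so $\delta_2=2\omega_4$. This explains the failure of Pfaffian positivity found in \cite{Che} and \cite[\S6.2]{BBEG}: one facet has an equation that is quadratic in the Pfaffians.
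\end{eg}

\section{Pl\"ucker positivity in type D}\label{sect:D}

Except in Section~\ref{sect:curves}, we now take $G=\operatorname{Spin}_{2n}$ with $n\geq4$, pinned as in \cite[\S6.2]{BBEG}. For $i<n$, the operator $F_i$ sends $\be_i\mapsto\be_{i+1}$ and $\be_{\overline{i+1}}\mapsto\be_{\bar i}$, and kills the other basis vectors. We have $F_n=\sigma F_{n-1}\sigma$, where $\sigma$ exchanges $\be_n$ and $\be_{\bar n}$. Let $\varepsilon_i=-\varepsilon_{\bar i}$ be the weight of $\be_i$. Let $\be_S$ be the wedge of the $\be_i$ with $i\in S$, in increasing order.

We have $\SOFl_{D;2n}=X_K$, where $K=D\cup\{n\}$ if $n-1\in D$, and $K=D$ otherwise. The Pl\"ucker coordinates of $L_k$ are forms of degree
\[
\lambda_k=\omega_k\quad(k\leq n-2),\qquad\lambda_{n-1}=\omega_{n-1}+\omega_n,\qquad\lambda_n=2\omega_n .
\]
Call $a\in[n]$ \emph{full} in $S$ if $a,\bar a\in S$, and \emph{empty} in $S$ if $a,\bar a\notin S$. Then $S$ is balanced exactly when no interval $[a,n]$ contains more full indices than empty ones.

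\subsection{Balanced coordinates}\label{sect:balanced}

\begin{lem}\label{lem:balanced}
For every $D$, we have $\SOFl_{D;2n}^{>0}\subseteq\SOFl_{D;2n}^{\Delta>0}$ and $\SOFl_{D;2n}^{\geq0}\subseteq\SOFl_{D;2n}^{\Delta\geq0}$.
\end{lem}

\begin{proof}
We construct a convex cone in $\bigwedge^k\RR^{2n}$ that contains $\be_{[k]}$, is stable under all $F_i$, and has nonnegative balanced coordinates. Each balanced coordinate of $\mathbf y_{\mathbf i}(\mathbf a)\be_{[k]}$ is then a polynomial in $\mathbf a$ with nonnegative coefficients. By Zariski density, it is zero only if the coordinate vanishes on the whole variety. This gives the first inclusion, and the second follows by taking closures.

Let $A\subseteq[2n]$ have no full index, and call its empty indices \emph{free}. Take a noncrossing partial matching of the free indices by arcs $(a,b)$, $a<b$, with no unmatched free index under an arc. An arc $(a,b)$ is \emph{exposed} if the free indices greater than $b$ are all matched among themselves. A \emph{diagram} consists of these data and a sign on each arc, where only exposed arcs may be negative. Its vector is a sum over all choices of one endpoint from each arc. The term for a choice is $\be_S$ times the signs of the arcs whose right endpoint was chosen, where $S$ is obtained from $A$ by making the chosen endpoints full.

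Consider the cone spanned by the diagram vectors in $\bigwedge^k\RR^{2n}$. It contains $\be_{[k]}$. A term with negative coefficient uses the right endpoint $b$ of an exposed arc. Then $[b,n]$ contains one more full index than empty ones, so $S$ is not balanced.

It remains to check stability. If $n$ is matched, then $\sigma$ reverses the sign of the arc ending at $n$, which is exposed. Otherwise $\sigma$ only replaces $A$ by its image. So $\sigma$ preserves the cone, and it suffices to consider $F_i$ with $i<n$. This operator acts on $\be_S$ by replacing $i$ with $i+1$, or $\overline{i+1}$ with $\bar i$, wherever possible and with coefficient $+1$.

If neither $i$ nor $i+1$ is free, the result is zero unless $i,\overline{i+1}\in A$. In that case these two elements leave $A$, and a positive arc $(i,i+1)$ appears. If exactly one of $i,i+1$ is free, the result is zero, or is the diagram in which the two indices trade places.

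If both are free, then $F_i$ keeps the terms in which exactly one of them is full, and replaces that pair by $\{i+1,\bar i\}$. So $i$ and $i+1$ stop being free, and there are four possibilities.
\begin{itemize}
\item Both are unmatched. The result is zero.
\item They form an arc. The arc disappears, with a factor $2$ or $0$ according to its sign.
\item Exactly one is matched. Its partner becomes unmatched, with a factor $1$. Indeed, the sign of the arc enters only if the unmatched index lies to its right, and then the arc is not exposed.
\item They lie on two different arcs. These merge into an arc joining their other endpoints, whose sign is the product of the two signs. (For nested arcs, this uses that the inner one is positive.) The new arc is exposed if either old one was.
\end{itemize}
In all cases the other exposed arcs stay exposed, so the result is a nonnegative multiple of a diagram vector.
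\end{proof}

\subsection{Torus-invariant curves}\label{sect:curves}
The balanced coordinates need not form a positive system, so we replace Proposition~\ref{prop:positive} by a different argument. In this subsection $G$ has any type. For a root $\beta$, let $x_\beta$ parametrize its root subgroup. If $\beta>0$ and $v<w=s_\beta v$, put
\[
\Gamma_{v,w}:=\{x_\beta(c)\dot wB_+:c\in\RR^*\}=\{x_{-\beta}(c)\dot vB_+:c\in\RR^*\}.
\]
This curve has two connected components, distinguished by the sign of $c$.

\begin{prop}\label{prop:curves}
Let $Y\subseteq G/B_+$ be a closed, $T^{>0}$-stable set containing $(G/B_+)^{\geq0}$. Suppose that $Y$ meets at most one component of each $\Gamma_{v,w}$, and meets neither unless $\ell(w)=\ell(v)+1$. Then $Y=(G/B_+)^{\geq0}$.
\end{prop}

\begin{proof}
Put $\tau_a=s_{i_1}\cdots s_{i_a}$ and $\beta_a=\tau_{a-1}\alpha_{i_a}$. The group $U_a=\dot\tau_aU_-\dot\tau_a^{-1}$ has roots $\beta_1,\dots,\beta_a$ and $-\beta_{a+1},\dots,-\beta_N$. Thus $U_0=U_-$ and $U_N=U_+$. The subgroup $H_a=U_{a-1}\cap U_a$ is normal in $U_a$, with complement $x_{\beta_a}(\RR)$.

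For $z\in G/B_+$, let $\pi_a(z)$ be the element $\pi\in W$ with $z\in U_a\dot\pi B_+/B_+$. For $a\geq1$, write
\[
z=h\,x_{\beta_a}(c)\,\dot\pi B_+,\qquad h\in H_a,\ c\in\RR .
\]
If $s_{\beta_a}\pi>\pi$, then $x_{\beta_a}(\RR)$ fixes $\dot\pi B_+$, and we set $c_a(z)=0$. If $s_{\beta_a}\pi<\pi$, then the stabilizer of $\dot\pi B_+$ in $U_a$ lies in $H_a$. So $c_a(z):=c$ is a well-defined continuous function on this $U_a$-orbit, and $c_a(x_{\beta_a}(t)z)=c_a(z)+t$. In both cases,
\[
\pi_{a-1}(z)=\pi_a(z)\ \text{ if }c_a(z)=0,\qquad\pi_{a-1}(z)=s_{\beta_a}\pi_a(z)\ \text{ if }c_a(z)\neq0 .
\]

Fix $v\leq w$ and let $z\in Y\cap\cR_{v,w}$, so that $\pi_0(z)=v$ and $\pi_N(z)=w$. Take a cocharacter $\nu$ that vanishes on $\beta_a$ and is positive on the roots of $H_a$. Then $Y$ contains $\lim_{s\to0^+}\nu(s)z=x_{\beta_a}(c_a(z))\dot\pi B_+$. So if $c_a(z)\neq0$, then $\pi_a(z)$ covers $\pi_{a-1}(z)$, and this cover determines the sign of $c_a(z)$.

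The distinct elements among the $\pi_a(z)$ therefore form a saturated chain from $v$ to $w$. The roots labeling its steps increase in the reflection order $\beta_1<\dots<\beta_N$. By Dyer \cite[Proposition 4.3]{Dye}, each Bruhat interval has exactly one such chain. Hence $\pi_a(z)$ and $\operatorname{sgn}c_a(z)\in\{-,0,+\}$ do not depend on $z\in Y\cap\cR_{v,w}$. Call them $\pi_a$ and $\epsilon_a$.

Let $Z_a$ be the set of all real $z$ with $\pi_b(z)=\pi_b$ for $b\geq a$, and $\operatorname{sgn}c_b(z)=\epsilon_b$ for $b>a$. We show by descending induction that $Z_a$ is connected. The set $Z_N$ is a Schubert cell. We have $Z_{a-1}=\{z\in Z_a:\operatorname{sgn}c_a(z)=\epsilon_a\}$, which equals $Z_a$ if $s_{\beta_a}\pi_a>\pi_a$. Suppose instead that $s_{\beta_a}\pi_a<\pi_a$. The group $x_{\beta_a}(\RR)$ lies in $U_a$, and in $H_b$ for all $b>a$, so it preserves $Z_a$. Hence
\[
\{t\in\RR:\operatorname{sgn}t=\epsilon_a\}\times Z_a\to Z_{a-1},\qquad(t,z)\mapsto x_{\beta_a}\big(t-c_a(z)\big)z,
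\]
is a continuous surjection, and $Z_{a-1}$ is connected.

Now $\cR_{v,w}^{>0}\subseteq Y\cap\cR_{v,w}\subseteq Z_0\subseteq\cR_{v,w}(\RR)$ with $Z_0$ connected. By Proposition~\ref{prop:cells}, the first two inclusions are equalities.
\end{proof}

\subsection{Complete flags}
We return to type $D_n$, where $G/B_+=\SOFl_{[n-1];2n}$.

\begin{prop}\label{prop:complete}
We have $\SOFl_{[n-1];2n}^{\Delta\geq0}=\SOFl_{[n-1];2n}^{\geq0}$.
\end{prop}

\begin{proof}
The set $Y=\SOFl_{[n-1];2n}^{\Delta\geq0}$ is closed and $T^{>0}$-stable, and it contains $(G/B_+)^{\geq0}$ by Lemma~\ref{lem:balanced}. We check the remaining hypotheses of Proposition~\ref{prop:curves}.

Write a positive root as $\beta=\varepsilon_p-\varepsilon_q$ with $p<q<\bar p$, so that $|p|<|q|$. We may take $x_{-\beta}(c)$ to act by
\[
\be_p\mapsto\be_p+c\,\be_q,\qquad\be_{\bar q}\mapsto\be_{\bar q}+(-1)^{|q|-|p|-1}c\,\be_{\bar p},
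\]
fixing the other basis vectors. View $v\in W$ as a permutation of $[2n]$ commuting with the bar. Put $a=v^{-1}(p)$, $b=v^{-1}(q)$, and $S_k=v([k])$. The condition $v<s_\beta v$ means $a<b$. Let $\mu<\mu'$ be the numbers $|a|,|b|$ in increasing order. Suppose that $L_\bullet=x_{-\beta}(c)\dot vB_+$ lies in $Y$, with $c\neq0$. The Pl\"ucker vector of $L_k$ is $x_{-\beta}(c)\be_{S_k}$. Its balanced coordinate $\Delta_{S_k}$ is $1$, so all its balanced coordinates are nonnegative.

For $\mu\leq k<\mu'$, the set $S_k$ contains exactly one of $p,q,\bar q,\bar p$. If $|a|<|b|$, this element is $p$, and
\begin{equation}\label{eq:one}
\Delta_{(S_k\setminus\{p\})\cup\{q\}}=(-1)^{\#\{t\in S_k\,:\,p<t<q\}}\,c .
\end{equation}
If $|b|<|a|$, it is $\bar q$, and \eqref{eq:one} holds with $(\bar q,\bar p)$ in place of $(p,q)$, up to a sign independent of $k$. These coordinates have no full index, so they are balanced. Taking $k=\mu$ determines the sign of $c$. So $Y$ meets at most one component of the curve.

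Now suppose that $\ell(s_\beta v)>\ell(v)+1$. The difference $\ell(s_\beta v)-\ell(v)$ is the sum of the signs of $v^{-1}\alpha$, over the positive roots $\alpha$ with $s_\beta\alpha<0$. Apart from $\beta$, these roots come in pairs with sum $\beta$. So for some pair $\{\varepsilon_p-\varepsilon_s,\ \varepsilon_s-\varepsilon_q\}$, both roots stay positive under $v^{-1}$. In other words, there is $s\neq\bar q$ with
\[
p<s<q\qquad\text{and}\qquad a<r<b,\quad\text{where }r=v^{-1}(s).
\]
Here $|r|>\mu$ and $|r|\neq\mu'$. We derive a contradiction in two cases.

\smallskip
\noindent\textbf{Case (i): $|r|<\mu'$.} If $|a|<|b|$, then $r=|r|$, and $S_{|r|}$ is obtained from $S_{|r|-1}$ by adding $s$. If $|b|<|a|$, then $\bar r=|r|$, and it is obtained by adding $\bar s$, which lies between $\bar q$ and $\bar p$. Either way, the coordinate \eqref{eq:one} has opposite signs for $k=|r|-1$ and $k=|r|$.

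\smallskip
\noindent\textbf{Case (ii): $|r|>\mu'$.} Then $a\leq n<b$. For $\mu'\leq k\leq n$ we can therefore write $S_k=S_k^\circ\sqcup\{p,\bar q\}$. Abbreviate $\Delta_{S_k^\circ\cup\{t,t'\}}$ to $\Delta_{tt'}$. The nonzero coordinates of $L_k$ are exactly $\Delta_{p\bar q}$, $\Delta_{q\bar p}$, $\Delta_{p\bar p}$, and $\Delta_{q\bar q}$.

Sorting the wedge that contributes to $\Delta_{q\bar p}$ produces, modulo pairs of signs, one sign for each $t\in S_k$ with $|p|<|t|<|q|$. Hence
\[
\Delta_{q\bar p}=(-1)^{\eta_k}c^2,\qquad\eta_k:=\#\{t:|p|<t<|q|,\ t\text{ is empty in }S_k\}.
\]
This coordinate is balanced, so $\eta_k$ is even for $\mu'\leq k\leq n-1$. Also $\eta_n=0$, and consecutive $\eta_k$ differ by at most one. So all $\eta_k$ vanish.

Take $k=|r|-1$. The index $|s|$ is empty in $S_k$ and exceeds $|p|$. Since $\eta_k=0$, it also exceeds $|q|$. Together with $s<q$, this forces $q>n$, so that $p<\bar q<q<\bar p$. It also shows that $\Delta_{p\bar p}$ and $\Delta_{q\bar q}$ are balanced, since each has a single full index, which is smaller than the empty index $|s|$. So all four nonzero coordinates of $L_k$ are positive. This contradicts the three-term Pl\"ucker relation
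\[
\Delta_{p\bar q}\Delta_{q\bar p}+\Delta_{p\bar p}\Delta_{q\bar q}=\Delta_{pq}\Delta_{\bar q\bar p}=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{lem}\label{lem:down}
Let $L\subset\RR^{2n}$ be isotropic of dimension at least $2$, with nonnegative balanced Pl\"ucker coordinates. Then some hyperplane $L'\subset L$ has nonnegative balanced Pl\"ucker coordinates.
\end{lem}

\begin{proof}
Let $a$ be the first coordinate that is not identically zero on $L$, and let $L'$ be its kernel in $L$. With suitable scaling, $\Delta_S(L')$ equals $\Delta_{S\cup\{a\}}(L)$ if $\min S>a$, and is zero otherwise. So it suffices to show that $S\cup\{a\}$ is balanced whenever $S$ is balanced and $\Delta_{S\cup\{a\}}(L)\neq0$.

Let $b\in[n]$. If $b>a$, the condition for $[b,\bar b]$ is inherited from $S$. If $b\leq a$, then $L\subseteq\operatorname{span}(\be_b,\dots,\be_{2n})$, where $Q$ involves only the coordinates in $[b,\bar b]$. The projection of $L$ to these coordinates is therefore isotropic, of dimension at most $n-b+1$. The coordinates in $S\cup\{a\}$ are independent on $L$, so at most $n-b+1$ of them lie in $[b,\bar b]$.
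\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $X=\SOFl_{D;2n}$. Lemma~\ref{lem:balanced} gives the inclusions $\subseteq$ in (1) and (2).

\smallskip
(3)$\implies$(2). Given $x\in X^{\Delta\geq0}$, apply Lemma~\ref{lem:down} repeatedly, starting from its smallest subspace. This produces a point of $\SOFl_{[n-1];2n}^{\Delta\geq0}$. It projects to $x$, because $L_{n-1}$ lies in a unique $L_n$ of the chosen family. By Proposition~\ref{prop:complete}, $x\in X^{\geq0}$.

\smallskip
(2)$\implies$(1). Let $x\in X^{\Delta>0}$. This set is open, so $h^{-1}x\in X^{\Delta>0}\subseteq X^{\geq0}$ for $h\in G^{>0}$ near the identity. Proposition~\ref{prop:positive}(a), applied to any $\Lambda$ satisfying Theorem~\ref{thm:A}(3), gives $G^{>0}X^{\geq0}\subseteq X^{>0}$. Hence $x\in X^{>0}$.

\smallskip
Finally, suppose that (3) fails. We find $j\in J$ such that $\phi_j$ divides no nonzero Pl\"ucker coordinate. Proposition~\ref{prop:obstruction} then proves the last assertion of the theorem, and with it (1)$\implies$(3). One of the following cases occurs.

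\smallskip
\noindent\textbf{Case (i):} there is $j\leq n-2$ with $j\notin D$ and $\min D<j<\max D$. By Lemma~\ref{lem:support}, the support of $\delta_j$ contains a node smaller than $j$ and at least one other node. So $\delta_j\not\preceq\lambda_l$ for every $l$.

\smallskip
\noindent\textbf{Case (ii):} $D=\{k,\dots,m\}$ with $m\leq n-3$. Take $j=m+1$. We have $w_J\alpha_m^\vee=\varepsilon_t+\varepsilon_{m+1}$ for some $t\leq m$, so $\delta_j=2\omega_m$. Again $\delta_j\not\preceq\lambda_l$ for every $l$.

\smallskip
\noindent\textbf{Case (iii):} $D=\{k,\dots,n-2\}$ or $D=\{k,\dots,n-2,n\}$, with $k\leq n-2$. Take $j=n-1$. Then $\delta_j=\omega_{n-2}$ and $w_J\omega_j=\omega_{n-2}-\omega_{n-1}$. Suppose that $\phi_j$ divides a nonzero $\Delta_S$. By \eqref{eq:add}, $S$ has $n-2$ elements and $\Delta_S$ is a scalar multiple of $\phi_j$. Comparing weights under conjugation by $T$ gives
\[
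\sum_{i\in S}\varepsilon_i=\omega_{n-2}+w_0\omega_j-w_J\omega_j=\omega_{n-1}+w_0\omega_{n-1}\in\{0,-\varepsilon_n\}.
\]
So each of $1,\dots,n-1$ is full or empty in $S$.

For $i\leq n-2$, the weight $w_0\omega_j$ is orthogonal to $\alpha_i$, so $\phi_j(y_i(t)u)=\phi_j(u)$. As $\bigwedge^{n-2}\RR^{2n}$ is irreducible, it follows that $\be_S$ has coefficient zero in every vector in the image of $F_i$. This would be false if one of $i,i+1$ were full and the other empty. So $1,\dots,n-1$ are all full or all empty. Since $S$ has $n-2\geq2$ elements, the only possibility is $n=4$ and $S=\{4,\bar4\}$. But conjugation by $\sigma$ preserves $U_-^{>0}$ and negates this $\Delta_S$, whereas $\phi_j$ has constant sign on $U_-^{>0}$.
\end{proof}

\begin{rem}\label{rem:B}
The same arguments recover type B of Theorem~\ref{thm:old}. There the Pl\"ucker coordinates form positive systems of degrees $\omega_1,\dots,\omega_{n-1},2\omega_n$. For $K=\{k,\dots,n\}$ and $j<k$, the function $\phi_j$ is, up to a scalar, the coordinate of $L_k$ on the first $k-j$ and the last $j$ rows. So Proposition~\ref{prop:positive}(c) applies. The other sets $K$ are excluded as in Cases (i) and (ii), except for $K=\{k,\dots,n-1\}$. For those, the argument of Case (iii) shows that $\phi_n$ can be a Pl\"ucker coordinate $\Delta_S$ only if $S=\{n+1\}$. This means $n=2$, which is the exception found in \cite{BBEG}.
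\end{rem}

\begin{rem}
It is conjectured in \cite[Remark 6.3]{BBEG} that no embedding $\operatorname{SO}_{2n}\hookrightarrow SL_M$, for any $M$, satisfies the condition $(\dagger1)$ of that paper. Here is a proof for $n\geq4$. The condition makes $T$ diagonal and each $F_i$ subdiagonal. The representation has a nonzero weight $\mu\in\mathbb Z^n$. If all its entries have the same absolute value, subtracting a suitable root gives a weight for which they do not. Applying $W$, we may thus assume that $\mu_{n-1}>\pm\mu_n$, so that $\mu$ is positive on both $\alpha_{n-1}^\vee$ and $\alpha_n^\vee$. Let $\be_r\in\RR^M$ be a standard basis vector of weight $\mu$. Then $F_{n-1}\be_r$ and $F_n\be_r$ are nonzero multiples of $\be_{r+1}$ with different weights, which is absurd.
\end{rem}

\end{document}
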